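\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Chat}{\widehat{\mathbb C}}
\DeclareMathOperator{\area}{area}

\title{Circle packings on Riemann surfaces of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-compact Riemann surface carries a locally finite circle packing in its complete metric of constant curvature. This was known for surfaces of finite type. More generally, every open surface with a complex projective structure can be packed. In particular, an infinitely generated Schottky group always preserves a packing of its region of discontinuity. The main step is planar: an interstice of a finite family of discs can be filled, without moving any of the given discs, so that only one non-triangular interstice remains, in a place chosen in advance. The same method shows that every closed Riemann surface of genus at least two has a branched cover of degree at most two that is uniformized by a classical Schottky group.
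\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

This paper concerns the question of which Riemann surfaces can be packed by circles. We answer it for all non-compact surfaces, with no restriction on the genus, the space of ends, or the geometry. We begin with the terms needed to state the results.

Let $X$ be a connected surface with a {\it projective structure}, that is, an atlas of charts in $\mathbb C$ whose transition maps are locally M\"obius transformations. A {\it disc} in $X$ is a set that some chart maps onto a closed Euclidean disc.
\begin{itemize}
\item A {\it configuration} is a locally finite family of discs with disjoint interiors. Its {\it interstices} are the components of the complement of the union of the discs.
\item An interstice is {\it triangular} if it is a Jordan domain bounded by three arcs, one on each of three mutually tangent discs. Any other interstice is a {\it hole}.
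\end{itemize}

\begin{definition}
A {\it circle packing} of $X$ is a configuration without holes whose tangency graph is the $1$-skeleton of a triangulation of $X$. A Riemann surface is {\it packable} if it has a circle packing by metric discs of its complete conformal metric of constant curvature.
\end{definition}

Every triangulation of an oriented surface comes from a packing of some Riemann surface. This is due to Koebe, Andreev, Thurston, and Beardon and Stephenson; see \cite{St}. The inverse problem is to decide which Riemann surfaces arise. A closed surface is determined by the triangulation, so only countably many closed surfaces are packable. Brooks \cite{Br2} proved that they are dense in moduli space, and Bowers and Stephenson \cite{BS} extended this to surfaces of finite type. Williams \cite{W} then showed that every non-compact surface of finite type is packable. For background on the problem see \cite{St} and \cite{Bo}. The parallel problem for equilateral triangulations was solved for all non-compact surfaces by Bishop and Rempe \cite{BR}. For circle packings, the case of infinite type has to our knowledge remained open.

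\vskip10pt
\noindent{\bf Theorem A} (Corollary \ref{cor:packable}){\bf .}
{\it Every non-compact Riemann surface is packable.}
\vskip10pt

The metric plays no part in the proof, and the discs may be taken as small as we wish.

\vskip10pt
\noindent{\bf Theorem B} (Theorem \ref{thm:projective}){\bf .}
{\it Let $X$ be a non-compact surface with a projective structure, and let $\mathcal U$ be an open cover of $X$. Then $X$ has a circle packing each of whose discs lies in a member of $\mathcal U$.}
\vskip10pt

Theorem B rests on the following statement about finitely many discs in the plane.

\vskip10pt
\noindent{\bf Theorem C} (Theorem \ref{thm:fill}){\bf .}
{\it Let $P$ be a bounded interstice of a finite configuration in $\mathbb C$, and let $U\subset P$ be a non-empty open set. Then finitely many discs can be added in $P$ so that all interstices in $P$ are triangular, except for at most one, which lies in $U$.}
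\vskip10pt

To obtain an invariant packing for a geometrically finite Kleinian group, Brooks deforms the group. When the quotient surfaces are open, no deformation is needed.

\vskip10pt
\noindent{\bf Corollary D} (Example \ref{ex:kleinian}){\bf .}
{\it Let $G$ be a torsion-free Kleinian group such that no component of $\Omega(G)/G$ is compact. Then $\Omega(G)$ has a $G$-invariant circle packing. This applies to every infinitely generated Schottky group.}
\vskip10pt

Our argument has a parallel in the work of Basmajian and Matsuzaki \cite{BM} on Schottky groups of infinite rank. They model a surface by round circles and M\"obius identifications, at the price of a quasiconformal error. They then use removability of the limit set to show that a conformal map between two such models is induced by a M\"obius transformation \cite[Theorems B and C]{BM}. We take two analogous steps for groups generated by reflections in circles. Between them we cancel the error exactly, by a Beltrami coefficient supported in a small disc. This costs one hole, which is then carried out to an end of the surface.

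Correcting a conformal structure by Brouwer's theorem goes back to Garsia \cite{Ga}, and corrections of this kind are central in \cite{W} and \cite{BR}. The area estimate that we use for hexagonal packings comes from Rodin and Sullivan \cite{RS} and He \cite{He}. The new point is that the correction takes place in a single chart and leaves the surrounding circles exactly where they were. For this reason no infinite-dimensional Teichm\"uller space enters.

The cancellation also applies to Schottky groups themselves. It is an old question, attributed to Bers, whether every closed Riemann surface is uniformized by a classical Schottky group. A solution is claimed in the preprint \cite{Ho}, and the question is raised again in \cite{Hi}. We neither use nor decide it, but we show that it has a positive answer up to a double cover.

\vskip10pt
\noindent{\bf Theorem E} (Theorem \ref{thm:double}){\bf .}
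{\it Every closed Riemann surface of genus at least two has a branched cover of degree at most two that is uniformized by a classical Schottky group.}
\vskip10pt

\noindent{\bf Plan of the paper:} Section \ref{sec:basics} collects what we need about reflection groups and their deformations. Theorem C is proved in section \ref{sec:fill}. In section \ref{sec:ends} we use it to move holes along paths, and we deduce Theorems A and B. Section \ref{sec:examples} gives examples, and section \ref{sec:double} proves Theorem E.

\section{Definitions and basics}\label{sec:basics}

We write $\mu_f$ for the complex dilatation of a quasiconformal map $f$, and $\|\cdot\|$ for the essential supremum norm.

Let $\mathcal C$ be a finite configuration in $\Chat$ with at least three discs. Denote by $E(\mathcal C)$ the union of its interstices, and by $G(\mathcal C)$ the group generated by the reflections in its circles. By Poincar\'e's theorem, $G(\mathcal C)$ is discrete and is the free product of the groups of order two generated by these reflections. The images of $E(\mathcal C)$ are pairwise disjoint. The region of discontinuity is the union of the images of $\overline{E(\mathcal C)}$ with the points of tangency removed. The hemispheres over the circles bound a finite-sided fundamental polyhedron, so the group is geometrically finite.

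\begin{lem}\label{lem:deform}
Let $\mu$ be a Beltrami coefficient on $E(\mathcal C)$. Extend it to the images of $E(\mathcal C)$ so that it is $G(\mathcal C)$-invariant, and by zero elsewhere. Let $w$ be a quasiconformal homeomorphism of $\Chat$ with this dilatation. Then $w$ maps each disc of $\mathcal C$ onto a round disc. If $\mu$ vanishes on an interstice $T$, then $w$ is conformal on $\gamma(T)$ for every $\gamma\in G(\mathcal C)$.
\end{lem}

\begin{proof}
The map $w$ exists by \cite{AB}. If $\sigma$ is the reflection in a circle $C$ of $\mathcal C$, then $w\sigma w^{-1}$ is an anticonformal involution with fixed set $w(C)$. Hence $w(C)$ is a circle. The last statement follows from invariance.
\end{proof}

Let $P$ be an interstice of $\mathcal C$; it need not be simply connected. The points of tangency on $\partial P$ are its {\it corners}, and the components of the rest of $\partial P$ are its {\it sides}. We assume that $P$ has at least three corners. Doubling $P$ along its sides gives a hyperbolic Riemann surface of finite conformal type with an anticonformal involution. Let $T(P)$ be the set of points of its Teichm\"uller space that are fixed by the involution. A Beltrami coefficient $\mu$ on $P$ extends symmetrically to the double and defines a point $\Phi(\mu)\in T(P)$. We use two standard facts; see \cite{G} and \cite{AB}.

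\begin{enumerate}
\item[(T1)] $T(P)$ is a smooth manifold of finite dimension $d$, and $\Phi$ is a $C^1$ submersion. The kernel of its derivative at $0$ consists of those $\nu$ with $\operatorname{Re}\int_P\nu\varphi\,dx\,dy=0$ for all $\varphi\in Q(P)$. Here $Q(P)$ is the $d$-dimensional real vector space of integrable holomorphic quadratic differentials on $P$ that are real along the sides.
\item[(T2)] If $\sup_n\|\mu_n\|<1$ and $\mu_n\to\mu$ in measure, then $\Phi(\mu_n)\to\Phi(\mu)$.
\end{enumerate}

Fact (T2) holds because the normalized solutions of the lifted Beltrami equations converge, and hence so do the marked Fuchsian groups. For a closed surface $Y$ of genus at least two we also write $\Phi$ for the projection onto its Teichm\"uller space. It is again a $C^1$ submersion satisfying (T2). The next lemma applies in both settings.

\begin{lem}\label{lem:cancel}
Let $\nu_t=\nu_0+\sum_{j=1}^d t_j\nu^j$, where $t\in\mathbb R^d$ and $|t|\le r$. Suppose that $t\mapsto\Phi(\nu_t)$ has invertible derivative at $0$. Let $\mu_{n,t}$ be Beltrami coefficients that depend continuously on $t$ and satisfy $\sup_{n,t}\|\mu_{n,t}\|<1$. Assume that $\mu_{n,t_n}\to\nu_t$ in measure whenever $t_n\to t$. Then there are $t_n\to0$ such that
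$$\Phi(\mu_{n,t_n})=\Phi(\nu_0)\qquad\text{for all large } n.$$
\end{lem}

\begin{proof}
Put $m(t)=\Phi(\nu_t)$ and $m_n(t)=\Phi(\mu_{n,t})$. After decreasing $r$, we may assume that $m$ is a diffeomorphism on a neighborhood of the ball $|t|\le r$. By (T2), $m_n(t_n)\to m(t)$ whenever $t_n\to t$, so $m_n\to m$ uniformly on this ball. For large $n$, the map $t\mapsto t-m^{-1}(m_n(t))$ is therefore defined and continuous on the ball, and it tends to $0$ uniformly. By Brouwer's theorem it has a fixed point $t_n$. Then $t_n\to0$ and $m_n(t_n)=m(0)$.
\end{proof}

The following is the counterpart for reflection groups of the rigidity theorem in \cite{BM}. We use Marden's isomorphism theorem \cite[Theorem 8.1]{Ma}: if $G$ is a non-elementary geometrically finite Kleinian group, then a conformal homeomorphism $\Omega(G)\to\Omega(G')$ that induces an isomorphism $G\to G'$ is the restriction of a M\"obius transformation.

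\begin{lem}\label{lem:rigid}
Suppose that $\mathcal C$ contains three mutually tangent discs. Let $h$ be a quasiconformal homeomorphism of $\Chat$ that fixes their three points of tangency and maps each disc of $\mathcal C$ onto a round disc. Assume that $h$ is conformal on every interstice other than $P$, and that $\Phi(\mu_h|_P)=\Phi(0)$. Then $h(P)=P$, and $h(D)=D$ for every $D\in\mathcal C$.
\end{lem}

\begin{proof}
The double of $h|_P$ is homotopic to a conformal map between the doubles of $P$ and $h(P)$. This conformal map is unique in its homotopy class, so it commutes with the involutions. The sides are geodesics in the doubles. Hence it maps each oriented side $s$ onto $h(s)$, and it maps $P$ onto $h(P)$.

Let $\psi$ be this conformal map on $P$, and let $\psi=h$ on the other interstices. Then $\psi$ sends every side lying on a circle $C$ into the circle $h(C)$. By the reflection principle, $\psi$ extends to a conformal homeomorphism between the regions of discontinuity of $G(\mathcal C)$ and $G(h(\mathcal C))$. The extension conjugates the reflection in $C$ to the reflection in $h(C)$.

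Marden's theorem, applied to the orientation preserving subgroups, shows that $\psi$ is a M\"obius transformation. Since $\psi(C)=h(C)$ for every circle $C$, it fixes the three points of tangency and is the identity. Thus $h$ preserves every circle and every interstice, and therefore every disc.
\end{proof}

We also need the theorem of Brooks. He first adds discs until every interstice has three or four sides. He then deforms the reflection group slightly, so that the continued fraction attached to each four-sided interstice terminates.

\begin{thm}[Brooks \cite{Br1}, \cite{Br2}]\label{thm:brooks}
Let $\mathcal C$ be a finite configuration in $\Chat$, and let $\varepsilon>0$. There is a quasiconformal homeomorphism $f$ of $\Chat$ with $\|\mu_f\|\le\varepsilon$ that maps each disc of $\mathcal C$ onto a round disc, and such that $f(\mathcal C)$ is contained in a finite configuration without holes.
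\end{thm}

Finally, let $\mathcal H_n$ be a regular hexagonal packing of $\mathbb C$ by discs of radius $1/n$. For a bounded open set $W$, let $\mathcal H_n(W)$ consist of the discs of $\mathcal H_n$ that lie in $W$. Let $Z(W,n)$ be the union of the sets $\gamma(T)$, where $\gamma\in G(\mathcal H_n(W))$ and $T$ is an interstice of $\mathcal H_n$ whose three discs belong to $\mathcal H_n(W)$.

\begin{lem}\label{lem:hex}
We have $\area(W\setminus Z(W,n))\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
The reflections in the circles of $\mathcal H_1$ and the translations preserving $\mathcal H_1$ generate a geometrically finite group. Its limit set has zero area by Ahlfors' theorem \cite{A}. So the images of the interstices of $\mathcal H_1$ under products of reflections have full measure in $\mathbb C$.

Given $\theta>0$, finitely many of these images cover all but a fraction $\theta$ of a fixed period parallelogram. The discs used to define them lie within some distance $N$ of the parallelogram. Translating and rescaling, we see that $Z(W,n)$ covers all but a fraction $\theta$ of each period parallelogram of $\mathcal H_n$ whose distance from $\mathbb C\setminus W$ exceeds $N/n$. The part of $W$ outside these parallelograms has area tending to zero.
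\end{proof}

\section{Circle packings I: Filling an interstice}\label{sec:fill}

We prove Theorem C together with a bound on the size of the pieces.

\begin{thm}\label{thm:fill}
Let $\mathcal C$ be a finite configuration in $\mathbb C$, let $P$ be a bounded interstice, let $U\subset P$ be a non-empty open set, and let $\delta>0$. Then finitely many discs with interiors in $P$ can be added to $\mathcal C$ so that, in the resulting configuration,
\begin{enumerate}
\item the new discs and all interstices in $P$ have diameter less than $\delta$;
\item there is at most one hole in $P$, and it lies in $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose concentric open round discs $B$ and $B'$ with $\overline B\subset B'$ and $\overline{B'}\subset U$, where $B'$ has diameter less than $\delta$. Add to $\mathcal C$ three mutually tangent discs in $P\setminus\overline{B'}$, so small that their convex hull lies in $P\setminus\overline{B'}$ and has diameter less than $\delta$. From now on $\mathcal C$ denotes the enlarged configuration, and $P$ denotes its interstice containing $B$. It has at least three corners. All quasiconformal maps below are normalized to fix the three new points of tangency.

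Let $\varphi_1,\dots,\varphi_d$ be a basis of $Q(P)$, and put
$$\nu_t=\chi_B\sum_{j=1}^d t_j\overline{\varphi_j}\qquad(t\in\mathbb R^d).$$
No non-zero element of $Q(P)$ vanishes on $B$, so the matrix with entries $\operatorname{Re}\int_B\overline{\varphi_j}\varphi_k\,dx\,dy$ is positive definite. By (T1), $t\mapsto\Phi(\nu_t)$ has invertible derivative at $0$. Fix $r>0$ such that $\|\nu_t\|\le1/2$ for $|t|\le r$.

\smallskip
\noindent{\bf Claim.} For all large $n$ there are a normalized quasiconformal map $f_n$, a finite configuration $\mathcal P_n$, a domain $H_n\subset P$, and a compact set $Z_n\subset P\setminus\overline B$ with the following properties.
\begin{enumerate}
\item[(a)] $\varepsilon_n:=\|\mu_{f_n}\|\to0$. The map $f_n$ sends each disc of $\mathcal C$ onto a disc of $\mathcal P_n$, and the other discs of $\mathcal P_n$ have their interiors in $f_n(P)$.
\item[(b)] $H_n$ contains $\overline B$ and lies within distance $3/n$ of it. The set $f_n(H_n)$ is an interstice of $\mathcal P_n$. All other interstices in $f_n(P)$ are triangular.
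\item[(c)] $\area(P\setminus(B\cup Z_n))\to0$. The set $f_n(Z_n)$ is contained in the union of the images, under $G(\mathcal P_n)$, of these other interstices.
\item[(d)] If $\Delta\subset P$ is a fixed round disc and $n$ is large, then no disc of $\mathcal P_n$ contains $f_n(\Delta)$.
\end{enumerate}
\smallskip

We first finish the proof using the claim, which is established afterwards.

For $|t|\le r$ we apply Lemma \ref{lem:deform} to $\mathcal P_n$ to obtain a normalized map $w_{n,t}$, and we put $h_{n,t}=w_{n,t}\circ f_n$. The dilatation of $w_{n,t}$ on the interstices of $\mathcal P_n$ is determined by three requirements:
\begin{itemize}
\item $h_{n,t}$ is conformal on every interstice of $\mathcal C$ other than $P$;
\item $h_{n,t}$ has dilatation $\nu_t$ on $H_n$;
\item $w_{n,t}$ is conformal on every interstice in $f_n(P)$ other than $f_n(H_n)$.
\end{itemize}
By the composition formula for dilatations, $\mu_{w_{n,t}}$ and $\mu_{h_{n,t}}$ depend continuously on $t$, and
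\begin{equation}\label{eq:norm}
\|\mu_{w_{n,t}}\|\le\|\nu_t\|+\varepsilon_n,\qquad \|\mu_{h_{n,t}}\|\le\|\nu_t\|+2\varepsilon_n .
\end{equation}

Let $\mu_{n,t}$ be the restriction of $\mu_{h_{n,t}}$ to $P$. It equals $\nu_t$ on $B$. By (c) and Lemma \ref{lem:deform}, $w_{n,t}$ is conformal on a neighborhood of $f_n(Z_n)$, so $|\mu_{n,t}|\le\varepsilon_n$ on $Z_n$. Since $\nu_t$ vanishes outside $B$, it follows from (c) that $\mu_{n,t_n}\to\nu_t$ in measure whenever $t_n\to t$. Lemma \ref{lem:cancel} now gives $t_n\to0$ with $\Phi(\mu_{n,t_n})=\Phi(0)$.

Write $w_n=w_{n,t_n}$ and $h_n=h_{n,t_n}$. The map $h_n$ satisfies the hypotheses of Lemma \ref{lem:rigid}, so it preserves $P$ and every disc of $\mathcal C$. Hence $w_n(\mathcal P_n)$ is a configuration that contains $\mathcal C$, and its other discs have their interiors in $P$. By (b), its only possible hole in $P$ is $h_n(H_n)$. By \eqref{eq:norm} we have $\|\mu_{h_n}\|\to0$, so $h_n$ tends to the identity uniformly on $\Chat$. Therefore $h_n(H_n)\subset B'$ for large $n$. This proves (2), and it proves (1) for the hole.

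The largest radius of a new disc tends to zero. Otherwise, along a subsequence, some new disc would contain a fixed round disc in $P$. It would then contain $h_n(\Delta)$ for a smaller fixed disc $\Delta$, contrary to (d).

Consider last a triangular interstice in $P$, bounded by discs of radii $r_1\le r_2\le r_3$. At least one of these discs is new, since otherwise the interstice would be all of $P$. The interstice lies inside the circle through its three corners, which has radius
$$\sqrt{\frac{r_1r_2r_3}{r_1+r_2+r_3}}\le\sqrt{r_1r_2}.$$
As $n\to\infty$, $r_1$ tends to zero uniformly and $r_2$ stays bounded. So (1) holds for large $n$.
\end{proof}

\noindent{\it Proof of Claim.}
Put $W=P\setminus\overline B$. For large $n$, every interstice of $\mathcal H_n$ whose three discs lie in $P$ is itself contained in $P$. We call these the {\it lattice triangles}.

Let $H_n$ be the interstice of $\mathcal C\cup\mathcal H_n(W)$ that contains $\overline B$. For large $n$ it consists of the discs of $\mathcal H_n$ that meet $\overline B$ and the lattice triangles adjacent to them, less the points of tangency with the other discs. So it lies within distance $3/n$ of $\overline B$.

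By Lemma \ref{lem:hex}, there is a compact set $Z_n\subset W\cap Z(W,n)$ with $\area(W\setminus Z_n)\to0$. The sets $\gamma(T)$ that make up $Z(W,n)$ are open and disjoint. Hence $Z_n$ meets only finitely many of them, and it meets each in a compact set.

Apply Theorem \ref{thm:brooks} to $\mathcal C\cup\mathcal H_n(P)$ with some $\varepsilon\le1/n$. We obtain a normalized map $f_n$ and a configuration $\mathcal B_n$ without holes. For a word $\gamma$ in the reflections in circles $C$ of $\mathcal H_n(W)$, let $\gamma'$ be the same word in the reflections in the circles $f_n(C)$. If $n$ is fixed and $\varepsilon\to0$, then $f_n$ tends to the identity and $\gamma'$ tends to $\gamma$. We may therefore choose $\varepsilon$ so small that
\begin{equation}\label{eq:cover}
f_n(Z_n\cap\gamma(T))\subset\gamma'(f_n(T))
\end{equation}
for each of the finitely many sets $\gamma(T)$ that meet $Z_n$.

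We obtain $\mathcal P_n$ from $\mathcal B_n$ by deleting
\begin{itemize}
\item the discs lying in $f_n(O)$, for each interstice $O\ne P$ of $\mathcal C$;
\item the discs lying in the image under $f_n$ of a lattice triangle;
\item the discs $f_n(D)$ with $D\in\mathcal H_n(P)$ and $D\cap\overline B\neq\emptyset$.
\end{itemize}
Property (a) is clear. An interstice of $\mathcal P_n$ in $f_n(P)$ is $f_n(H_n)$, or the image of a lattice triangle, or an interstice of $\mathcal B_n$. This gives (b). Property (c) follows from \eqref{eq:cover}, since the discs that define $\gamma'$ and $f_n(T)$ have not been deleted.

For (d), note that when $n$ is large, $\Delta$ properly contains a disc $D\in\mathcal H_n(P)$. A disc of $\mathcal P_n$ containing $f_n(\Delta)$ would properly contain $f_n(D)$. This is impossible, because both discs belong to $\mathcal B_n$.
\qed

\section{Circle packings II: Moving holes to the ends}\label{sec:ends}

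Let $X$ be a surface with a projective structure, and let $\mathcal U$ be an open cover. Fix a complete Riemannian metric on $X$ in which every ball $B(x,10)$ lies in a member of $\mathcal U$ and in the domain of a chart. Any complete metric has this property after multiplication by a sufficiently large smooth function. In this section, distances refer to this metric. Observe that a disc contained in the domain of a chart is mapped by that chart onto a Euclidean disc.

\begin{definition}
A configuration in $X$ is {\it fine} if all of its discs and all of its interstices have diameter less than $1$.
\end{definition}

A compact set meets only finitely many interstices of a fine configuration.

\begin{lem}\label{lem:start}
There is a fine configuration in $X$.
\end{lem}

\begin{proof}
Take a smooth locally finite triangulation whose faces have diameter less than $1/2$. Around the vertices place disjoint small discs, each of which meets only the edges at its vertex and is left by each of them at a single point.

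The remaining part of an edge lies in a chart together with its two discs. Replace it by a nearby simple polygonal arc in that chart, with the same end points, that meets the two circles perpendicularly. Place a small disc centered at each corner of this arc. Cover each remaining straight segment by a row of much smaller, consecutively tangent discs centered on it.

If the radii are small enough, all these discs form a configuration. It covers the $1$-skeleton of a triangulation whose faces have diameter less than $1$, so it is fine.
\end{proof}

From now on $X$ is non-compact. The next lemma gathers the holes near a point and replaces them by one hole in a prescribed place.

\begin{lem}\label{lem:move}
Let $\mathcal P$ be a fine configuration, let $x\in X$, and let $V\subset B(x,2)$ be a non-empty open set. There is a fine configuration $\mathcal P'$, obtained by deleting and adding finitely many discs in $B(x,5)$, with the following property. Apart from at most one hole, which lies in $V$, every hole of $\mathcal P'$ is a hole of $\mathcal P$ that does not meet $B(x,2)$.
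\end{lem}

\begin{proof}
Delete all discs that meet the closed ball $\overline{B(x,2)}$. Let $P$ be the interstice of the remaining configuration that contains this ball. It contains the interiors of the deleted discs, so every other interstice is an interstice of $\mathcal P$.

An interstice of $\mathcal P$ contained in $P$ must border a deleted disc. Otherwise it would equal $P$, whose diameter is at least $2$. Hence $P\subset B(x,4)$.

Let $\mathcal C$ be the finite set of remaining discs that meet $\overline P$. They lie in $B(x,5)$. In a chart containing $B(x,10)$, the set $\mathcal C$ is a finite configuration in $\mathbb C$, and $P$ is a bounded interstice of it. Apply Theorem \ref{thm:fill} with $U=V$. Take $\delta$ so small that subsets of $\overline P$ of Euclidean diameter less than $\delta$ have diameter less than $1$ in $X$. Adding the resulting discs gives $\mathcal P'$.
\end{proof}

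\begin{thm}\label{thm:projective}
Let $X$ be a non-compact surface with a projective structure, and let $\mathcal U$ be an open cover of $X$. Then $X$ has a circle packing each of whose discs lies in a member of $\mathcal U$.
\end{thm}

\begin{proof}
Choose compact sets $K_1\subset K_2\subset\cdots$ exhausting $X$, such that $K_{n+1}$ contains the $10$-neighborhood of $K_n$ and no component of $X\setminus K_n$ is relatively compact. Such sets are obtained by adding to large closed balls the relatively compact components of their complements. Put $K_0=K_{-1}=\emptyset$.

We construct fine configurations $\mathcal P_n$, $n\ge0$, such that
\begin{enumerate}
\item no hole of $\mathcal P_n$ meets $K_n$;
\item $\mathcal P_{n+1}$ and $\mathcal P_n$ have the same discs meeting $K_{n-1}$.
\end{enumerate}
Take $\mathcal P_0$ from Lemma \ref{lem:start}, and suppose that $\mathcal P_n$ has been constructed.

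Finitely many holes meet $K_{n+1}$. Let $H$ be one of them. It lies in a component of $X\setminus K_n$, and this component is not relatively compact. So there are points $x_0,\dots,x_m$ of $X\setminus K_n$, with $m\geq1$, such that $x_0\in H$, $x_m\notin K_{n+1}$, and consecutive points are at distance less than $1$. For $1\le i\le m$, choose an open neighborhood $V_i$ of $x_i$ in $B(x_i,1)\setminus K_n$, with $V_m$ disjoint from $K_{n+1}$.

Apply Lemma \ref{lem:move} with $(x,V)=(x_{i-1},V_i)$, successively for $i=1,\dots,m$. The first step removes $H$. For $i<m$, a hole created in $V_i$ is removed at the next step. A hole created at the last step does not meet $K_{n+1}$. Thus the number of holes that meet $K_{n+1}$ has decreased, and still no hole meets $K_n$. All discs that were deleted or added lie within distance $5$ of $X\setminus K_n$, so they miss $K_{n-1}$. After finitely many repetitions we reach $\mathcal P_{n+1}$.

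By (2), the configurations $\mathcal P_n$ stabilize on every compact set. Their limit $\mathcal P$ is a fine configuration, and by (1) it has no holes.

The points of tangency cut each circle of $\mathcal P$ into finitely many arcs, and each arc borders a triangular interstice. Any two tangent discs lie in a common chart, so they touch exactly once. Two interstices cannot have the same three discs, since $X$ is not a sphere. The discs, the tangencies and the interstices are therefore the vertices, edges and faces of a triangulation of $X$. Each disc has diameter less than $1$, and so it lies in a member of $\mathcal U$.
\end{proof}

\begin{cor}\label{cor:packable}
Every non-compact Riemann surface is packable.
\end{cor}

\begin{proof}
The complete metric of constant curvature is hyperbolic or flat. Its orientation preserving local isometries into the unit disc or into $\mathbb C$ form a projective structure. Let $\mathcal U$ consist of the domains of such isometric charts. A disc contained in a member of $\mathcal U$ is a metric disc, and Theorem \ref{thm:projective} applies.
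\end{proof}

\begin{rem}
The proof gives no bound on the number of discs tangent to a given disc. The equilateral triangulations of \cite{BR} have bounded degree. We do not decide whether this can also be achieved for circle packings.
\end{rem}

\section{Invariant packings and closed surfaces: examples}\label{sec:examples}

\begin{exam}[{\bf Kleinian groups}]\label{ex:kleinian}
Let $G$ be a torsion-free Kleinian group with region of discontinuity $\Omega(G)$, and suppose that no component of $\Omega(G)/G$ is compact. The local inverses of the projection give each component a projective structure. Apply Theorem \ref{thm:projective} to each component, with a cover by evenly covered sets. The packings lift to a $G$-invariant packing of $\Omega(G)$ by round discs, which is locally finite in $\Omega(G)$.

If $G$ is an infinitely generated Schottky group in the sense of \cite{BM}, then $\Omega(G)/G$ is connected and has infinite genus, so the hypothesis holds. This proves Corollary D. Taking $G$ trivial and $X$ a proper subdomain of $\Chat$ in the same argument shows that every such domain is filled by a locally finite circle packing.
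\end{exam}

\begin{exam}[{\bf Closed surfaces}]
Let $X$ be a closed surface with a projective structure, and let $p\in X$. Theorem \ref{thm:projective} applies to $X\setminus\{p\}$. So $X\setminus\{p\}$ is packed by discs of $X$, and these accumulate only at the prescribed point $p$.

The point cannot be dispensed with, since only countably many closed hyperbolic surfaces are packable. For the same reason the hole in Theorem \ref{thm:fill} cannot always be avoided. Otherwise we could fill every interstice of the configuration in Lemma \ref{lem:start}, and so pack every closed surface.
\end{exam}

\section{Classical Schottky uniformization of double covers}\label{sec:double}

Every closed Riemann surface is quasiconformally equivalent to one uniformized by a classical Schottky group. Here we remove the quasiconformal error by adding generators of order two. The local modification is Schiffer's interior variation, in the quasiconformal form given by Gardiner \cite{G2}.

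\begin{thm}\label{thm:double}
Let $X$ be a closed Riemann surface of genus $g\ge2$. There are disjoint circles $C_i,C_i'$ $(1\le i\le g)$ and $S_j$ $(1\le j\le N)$ with a common exterior, loxodromic transformations $g_i$ taking the exterior of $C_i$ to the interior of $C_i'$, and elliptic involutions $e_j$ exchanging the two sides of $S_j$, such that the group $K$ they generate satisfies $\Omega(K)/K\cong X$. Consequently, $X$ has a branched cover of degree at most two that is uniformized by a classical Schottky group.
\end{thm}

\begin{proof}
Let $G=\langle g_1,\dots,g_g\rangle$ be any classical Schottky group of rank $g$, with circles $C_i,C_i'$ and common exterior $F$. After a conjugation we may assume that $F$ is a bounded subset of $\mathbb C$. Put $Y=\Omega(G)/G$, and regard Beltrami coefficients on $Y$ as functions on $F$. There is a coefficient $\nu_0$ such that $Y$, with the conformal structure defined by $\nu_0$, is isomorphic to $X$. Since $\Phi$ is a submersion, we can choose a family $\nu_t$, $|t|\le r$, as in Lemma \ref{lem:cancel}, with $\sup_t\|\nu_t\|<1$.

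By Vitali's covering theorem, for each $n$ there are finitely many disjoint closed discs in $F$, of radius less than $1/n$, that cover all of $F$ except a set of area less than $1/n$. Let $\mu_{n,t}$ be the mean value of $\nu_t$ on each of these discs, and zero elsewhere. These averaging operators are contractions of $L^1(F)$. They converge to the identity on functions continuous on $\overline F$, and hence on all of $L^1(F)$. So Lemma \ref{lem:cancel} applies.

It follows that $X$ is obtained from $Y$ by a coefficient $\mu$ of the following form. There are disjoint discs $D_j=\{|z-c_j|\le R_j\}\subset F$, $1\le j\le N$, and constants $a_j$ with $0<|a_j|<1$, such that $\mu=a_j$ on $D_j$ and $\mu=0$ elsewhere. If $N=0$, then $X\cong Y$ and there is nothing more to prove.

Using the coordinate $\zeta=z-c_j$, put
$$S_j=\{|\zeta|=R_j|a_j|^{1/2}\},\qquad e_j(\zeta)=\frac{a_jR_j^2}{\zeta},$$
$$A_j(\zeta)=\zeta+a_j\overline\zeta,\qquad J_j(\zeta)=\zeta+\frac{a_jR_j^2}{\zeta}.$$
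The involution $e_j$ exchanges the two sides of $S_j$. The map $A_j$ is a conformal coordinate on $D_j$ for the structure $\mu$, and its image is an ellipse. The map $J_j$ agrees with $A_j$ on $\partial D_j$. It takes the annulus between $S_j$ and $\partial D_j$ conformally onto the interior of the ellipse, less the segment between the foci. It folds $S_j$ onto that segment by identifying $\zeta$ with $e_j(\zeta)$.

Let $K$ be generated by the $g_i$ and the $e_j$. By Klein's combination theorem, the common exterior $F'$ of all the circles is a fundamental domain for $K$. Define a map on $\overline{F'}$ to be $A_j^{-1}\circ J_j$ on the $j$th annulus and the identity elsewhere. It induces a homeomorphism from $\Omega(K)/K$ onto $Y$. With respect to the structure $\mu$ on $Y$, this homeomorphism is conformal off finitely many analytic arcs, and so it is conformal. Thus $\Omega(K)/K\cong X$.

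The group $K$ is the free product of $G$ and the groups $\langle e_j\rangle$. Let $K_0$ be the kernel of the homomorphism $K\to\mathbb Z/2$ that is trivial on $G$ and non-trivial on each $e_j$. It is generated by
$$g_i,\qquad e_1g_ie_1\qquad(1\le i\le g),\qquad e_1e_j\qquad(2\le j\le N).$$
These transformations pair $C_i$ with $C_i'$, $e_1(C_i)$ with $e_1(C_i')$, and $S_j$ with $e_1(S_j)$. The circles just listed are disjoint, and their common exterior is $F'\cup S_1\cup e_1(F')$. Hence $K_0$ is a classical Schottky group, and $\Omega(K_0)/K_0\to\Omega(K)/K$ is a branched cover of degree two.
\end{proof}

\end{document}
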